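\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{kor}[tm]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\nt}{\tilde{\mathfrak n}}
\newcommand{\slt}{\widetilde{\mathfrak{sl}}}
\newcommand{\glt}{\widetilde{\mathfrak{gl}}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\mx}{{\mathsf x}}
\newcommand{\my}{{\mathsf y}}
\newcommand{\mz}{{\mathsf z}}
\newcommand{\ms}{{\mathsf s}}

\begin{document}

\title[Feigin-Stoyanovsky's type subspaces for $\glt(M|N)$]{Combinatorial bases of Feigin-Stoyanovsky's type subspaces for $\glt(M|N)$ and at negative levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 17B69, 13P10, 05E10}

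\begin{abstract}
We construct monomial bases, defined by difference and initial conditions, of Feigin-Stoyanovsky's type subspaces $W(\Lambda)$ for a family of irreducible $\glt(M|N)$-modules of every positive integer level. The case $N=0$ is Trup\v cevi\'c's theorem, and the case $M=0$ gives bases for $\slt(n)$ at all negative integer levels. We also find bases of all Demazure-type truncations of $W(\Lambda)$. This determines initial ideals and Hilbert series of the principal components of all jet schemes of generic determinantal varieties.
\end{abstract}

\maketitle

\section{Introduction}

Partitions with difference conditions entered the representation theory of affine Lie algebras through the work of J.~Lepowsky and R.~Wilson on the Rogers-Ramanujan identities (\cite{LW}). They appear most simply in the subspace that a commutative algebra of currents generates from a highest weight vector. For $\slt(2)$ this is the principal subspace of B.~Feigin and A.~Stoyanovsky (\cite{FS}). In higher rank such subspaces were studied by M.~Primc (\cite{P1,P2}), and they are called Feigin-Stoyanovsky's type subspaces.

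G.~Trup\v cevi\'c found monomial bases of these subspaces for all standard $\slt(n)$-modules and all minuscule gradations (\cite[Theorem 11]{T}). An analogous theorem holds in type $C_\ell^{(1)}$ (\cite{BPT}). In type $D_4^{(1)}$, bases at level $2$ are given in \cite{B} and spanning sets at all levels in \cite{BJT}. These results concern integrable modules over Lie algebras. Principal subspaces at admissible levels were recently studied by H.~Li and A.~Milas (\cite{LM}).

Here we extend Trup\v cevi\'c's theorem to superalgebras, to negative levels, and to subspaces generated by finitely many modes.

Let $n\geq2$. Declare each of the indices $1,\dots,n$ to be \emph{even} or \emph{odd}, in an arbitrary way, and write $|a|=0$ or $|a|=1$ accordingly. Applied to indices, these two words always refer to this choice. Let $\g=\mathfrak{gl}(M|N)$, $M+N=n$, be the corresponding Lie superalgebra, with matrix units $e_{ab}$, and let $\gt$ be its affinization. Fix $1\leq m<n$. Indices $i\leq m$ are \emph{rows} and indices $j>m$ are \emph{columns}. The elements
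$$x_{ij}(-r)=e_{ij}\otimes t^{-r},\qquad 1\leq i\leq m<j\leq n,\quad r\geq 1,$$
generate a free supercommutative algebra $S$. For the irreducible module $L(\Lambda)$ with highest weight vector $v_\Lambda$, put
$$W(\Lambda)=S\cdot v_\Lambda\subset L(\Lambda).$$

Let $\Lambda_h=\Lambda_0+\sum_{a\leq h}(-1)^{|a|}\epsilon_a$ for $0\leq h\leq n$. We call the level $1$ weights
\begin{equation}\label{basic}
\Lambda_h,\qquad \Lambda_{i-1}+\nu\epsilon_i\ \ (i\text{ an odd row}),\qquad \Lambda_j-\nu\epsilon_j\ \ (j\text{ an odd column}),
\end{equation}
with $\nu\geq0$ real, \emph{basic weights} of \emph{type} $h$, $i-1$ and $j$, respectively. Types are taken modulo $n$. A \emph{standard weight} of level $k\geq 1$ is a sum of $k$ basic weights, and $k_h$ denotes the number of summands of type $h$. In particular, all nonzero weights $k_0\Lambda_0+\dots+k_{n-1}\Lambda_{n-1}$ with $k_h\in\Z_+$ are standard.

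Call a sequence of indices \emph{ascending} if it is weakly increasing and no odd index is repeated in it. A monomial of $S$ satisfies the \emph{difference conditions} (DC) if it has no divisor
\begin{equation}\label{DC}
x_{i_{s+1}j_1}(-r)\cdots x_{i_{k+1}j_{k+1-s}}(-r)\cdot x_{i_1j_{k+2-s}}(-r-1)\cdots x_{i_sj_{k+1}}(-r-1)
\end{equation}
with $r\geq1$, $0\leq s\leq k$ and ascending sequences $i_1,\dots,i_{k+1}$ and $j_1,\dots,j_{k+1}$. It satisfies the \emph{initial conditions} (IC) if
\begin{equation}\label{IC}
l\leq k_0+\dots+k_{i_l-1}+k_{j_1}+\dots+k_{n-1}
\end{equation}
for each of its divisors $x_{i_1j_1}(-1)\cdots x_{i_lj_l}(-1)$ with ascending sequences $i_1,\dots,i_l$ and $j_1,\dots,j_l$.

\begin{tm}\label{main}
For every choice of parities, every $m$ and every standard weight $\Lambda$, the monomials satisfying DC and IC, applied to $v_\Lambda$, form a basis of $W(\Lambda)$.
\end{tm}

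If all indices are even, this is the theorem of \cite{T}. If all are odd, it is a theorem about the non-integrable $\slt(n)$-modules $L(-\Lambda)$ with $\Lambda$ dominant integral: the conditions of \cite{T} remain valid once weakly increasing sequences are replaced by strictly increasing ones. With one further argument we obtain a basis of $W(k\Lambda_0)$ for $\slt(n)$ at every complex level $k$ (Corollary \ref{levels}). We do not treat all highest weights. An example in Section \ref{other} shows that for some integrable $\glt(M|1)$-modules no conditions on the factors of degree $-1$ can complete DC to a description of a basis.

We deduce Theorem \ref{main} from a finer result, Theorem \ref{finite}. It gives an explicit basis of the subspace generated by the modes $x_{ij}(-r)$ with $r\leq R$, and more generally by any finite order ideal of modes. For $N=0$ these subspaces are Weyl group translates of Demazure modules. Our conditions are then a periodic version of the Dyck path inequalities of \cite{FeFL}; the vacuum case for $n=2$ was treated in \cite{AP}.

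For $M=0$ the truncations include the coordinate rings of the principal components of jet schemes of determinantal varieties. We find their initial ideals, and show that their Hilbert series are powers of the Hilbert series of the determinantal variety (Corollary \ref{jets}). The initial ideal of the variety itself is classical (\cite{S}). First-order jets of matrices of rank at most one were treated in \cite{KS,GJS}. A basis for the full arc space, made of products of derivatives of minors, is due to A.~Linshaw and B.~Song (\cite{LS}). Closely related squarefree degenerations occur for Schubert patches (\cite{Kn,EH}).

The proof has three steps. First, a positive definite form identifies $W(\Lambda)$ with a subalgebra of the free field module of V.~Kac and M.~Wakimoto (\cite{KW}). Second, for $N=0$ we parametrize a monomial basis by a Demazure crystal, in the spirit of \cite{Kav,FaFL}, and compute the parameters by the geometric lifting method of A.~Berenstein and A.~Zelevinsky (\cite{BZ}). Third, we replace an odd index by several even ones. This uses Schur functors on superspaces (\cite{BR}) and a counting argument modelled on superization of quasisymmetric functions (\cite{HHLRU}). The theorem of \cite{T} is not used.

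\section{Affine Lie superalgebras}

The matrix unit $e_{ab}\in\g$ has parity $|a|+|b|$, and $\operatorname{str}e_{ab}=(-1)^{|a|}\delta_{ab}$. Let $\epsilon_1,\dots,\epsilon_n$ be dual to $e_{11},\dots,e_{nn}$. In
$$\gt=\g\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$$
we write $x(r)=x\otimes t^r$. The element $c$ is central, $[d,x(r)]=rx(r)$, and
$$[x(r),y(s)]=[x,y](r+s)+r\delta_{r+s,0}\operatorname{str}(xy)\,c .$$
Let $\nt_+$ be spanned by the $e_{ab}(r)$ with $r>0$, or with $r=0$ and $a<b$. Highest weight vectors are taken with respect to $\nt_+$. The weight $\Lambda_0$ equals $1$ on $c$ and vanishes on $d$ and on all $e_{aa}$. The \emph{level} of $\Lambda$ is $\Lambda(c)$.

Adding a multiple of the supertrace to $\Lambda$, or changing $\Lambda(d)$, tensors $L(\Lambda)$ with a one-dimensional module. We ignore such changes, so that $\Lambda_n$ is identified with $\Lambda_0$.

If $N=0$ or $M=0$ and the level is nonzero, then $L(\Lambda)$ is the tensor product of an irreducible $\slt(n)$-module and a Heisenberg Fock space. Hence $W(\Lambda)$ may be computed for $\slt(n)$. For $N=0$ the $\Lambda_h$ are the usual fundamental weights. For $M=0$ we have $\operatorname{str}=-\operatorname{tr}$, and the $\Lambda_h$ are the negatives of the usual fundamental weights.

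Until Section \ref{other}, $\Lambda$ is a standard weight with a fixed decomposition into basic weights.

\section{Feigin-Stoyanovsky's type subspace and its truncations}

The division of indices into rows and columns defines a gradation $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_1$ is spanned by the $e_{ij}$ with $i\leq m<j$. The subalgebra $\gt_1=\g_1\otimes\C[t,t^{-1}]$ is supercommutative, and its nonnegative modes kill $v_\Lambda$. Thus $W(\Lambda)=U(\gt_1)v_\Lambda$.

Extend the parities, the numbers $k_h$, and the names ``row'' and ``column'' to all integers with period $n$. A \emph{box} is a pair $(u,v)$ of a row $u$ and a column $v$ with $u>v$. A \emph{cell} is a box modulo translations by $(n,n)$. Each cell has a unique representative $(i+rn,j)$ with $1\leq i\leq m<j\leq n$ and $r\geq1$. We attach to it the variable $x_{ij}(-r)$ and say that it has \emph{degree} $-r$ (see Figure \ref{fig}). Functions on cells are regarded as periodic functions on boxes, and sets of cells as periodic sets of boxes.

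\begin{figure}[ht]
\caption{The boxes $\preceq(10,3)$ for $n=4$, $m=2$}\label{fig}
$$\begin{array}{r|cccc}
 & v=3&v=4&v=7&v=8\\ \hline
u=5&x_{13}(-1)&x_{14}(-1)\\
u=6&x_{23}(-1)&x_{24}(-1)\\
u=9&x_{13}(-2)&x_{14}(-2)&x_{13}(-1)&x_{14}(-1)\\
u=10&x_{23}(-2)&x_{24}(-2)&x_{23}(-1)&x_{24}(-1)
\end{array}$$
\end{figure}

Write $(u,v)\preceq(u',v')$ if $u\leq u'$ and $v\geq v'$. Since $u-v$ is strictly monotone, this induces a partial order on cells. A \emph{diagram} is a set $Y$ of cells which, together with any cell, contains all smaller ones. An example is the set $Y_R$ of cells of degree $\geq-R$. Let $S_Y\subset S$ be generated by the variables of the cells of $Y$, and put
$$W_Y(\Lambda)=S_Y\cdot v_\Lambda .$$

Up to sign, a monomial $x(\pi)\in S$ is determined by its exponents, which form a function $\pi$ on cells. Monomials are always nonzero, so odd variables have exponent at most $1$. The \emph{content} of a monomial records how many of its factors contain each of the indices $1,\dots,n$. The annihilator of $v_\Lambda$ in $S$ is homogeneous with respect to content and total degree.

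\section{Order on the set of monomials}

Let $Y$ be a finite diagram, and fix any linear order on $Y$ that extends $\preceq$. For functions $\pi,\pi':Y\to\Z_+$, write $\pi<\pi'$ if $\pi(p)<\pi'(p)$ at the last cell $p$ where they differ. This order is compatible with addition of exponents.

A monomial $x(\pi)\in S_Y$ is \emph{essential} if $x(\pi)v_\Lambda$ is not a linear combination of vectors $x(\pi')v_\Lambda$ with $x(\pi')\in S_Y$ and $\pi'>\pi$. There are finitely many monomials of each content in $S_Y$, so the essential monomials give a basis of $W_Y(\Lambda)$. The least monomial occurring in a homogeneous element of $S_Y$ is its \emph{leading term}.

\section{Free field construction}

Let $\psi_u,\psi_u^*$, $u\in\Z$, be generators of parity $|u|+1$ which supercommute, except that $[\psi_u^*,\psi_u]=1$. For $0\leq h\leq n$, consider the Fock module generated by a vector $|h\rangle$ that is killed by $\psi_u$ for $u\leq h$ and by $\psi^*_u$ for $u>h$. It is the free supercommutative algebra on the remaining generators, the \emph{creation operators}, and
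$$\psi_u^*=\partial/\partial\psi_u\quad(u>h),\qquad \psi_u=(-1)^{|u|}\,\partial/\partial\psi_u^*\quad(u\leq h).$$
A level $1$ action of $\gt$ is given by
$$e_{ab}(r)=\sum_{s\in\Z}:\!\psi_{a+sn}\psi^*_{b+(s+r)n}\!:,$$
where the colons mean that $(-1)^{|u|}$ is subtracted from $\psi_u\psi^*_u$ when $u\leq0$ (cf.\ \cite[Section 3]{KW}).

For an odd row $i$ and an odd column $j$, consider the vectors
$$|h\rangle,\qquad \psi_i^{\nu}\,|i-1\rangle,\qquad(\psi_j^*)^{\nu}\,|j\rangle .$$
In the last two cases the displayed \emph{distinguished} generator is bosonic, and we change the module by letting its exponent run over $\nu+\Z$. These vectors are killed by all $\psi_u\psi_v^*$ with $u<v$. So they are highest weight vectors, and their weights are \eqref{basic}.

Take $k$ independent copies of this construction, one for each summand of $\Lambda$, with parameters $h_1,\dots,h_k$. Their tensor product $F$ contains a highest weight vector $\mathbf v$ of weight $\Lambda$. Let $A$ be the free supercommutative algebra on the creation operators
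$$\psi^{(a)}_u\ \ (u>h_a\text{ a row}),\qquad \psi^{*(a)}_v\ \ (v\leq h_a\text{ a column}),\qquad a=1,\dots,k .$$
Then $A\mathbf v$ is a free $A$-module. The other $\psi^{(a)}_u$ with $u$ a row, and the other $\psi^{*(a)}_v$ with $v$ a column, act on it as zero. Hence the variable of a cell $p$ acts on $A\mathbf v$ as multiplication by
\begin{equation}\label{X}
X_p=\sum_{a=1}^k\ \sum_{\substack{(u,v)\in p\\ u>h_a\geq v}}\psi^{(a)}_u\psi^{*(a)}_v .
\end{equation}

The module $U(\gt)\mathbf v$ may be reducible, but passing to its irreducible quotient loses no part of $S\mathbf v$:

\begin{prop}\label{fock}
The annihilator of $v_\Lambda\in L(\Lambda)$ in $S$ is the kernel of the homomorphism $S\to A$ defined by \eqref{X}.
\end{prop}

\begin{proof}
The kernel is the annihilator of $\mathbf v$, so it kills $v_\Lambda$. Conversely, let $P\in S$ be homogeneous with $P\mathbf v\neq0$. We must show that $\mathbf v\in U(\gt)P\mathbf v$.

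Give $A\mathbf v$ the positive definite Hermitian form in which the monomial vectors are orthogonal and their squared norms are products over generators: the $e$-th power of a generator contributes $e!$, or $(\nu+1)\cdots(\nu+e)$ if the generator is distinguished. Let $I\subset F$ be the span of all monomials of $F$ outside $A\mathbf v$. Such a monomial contains a creation operator not in $A$, or a distinguished generator with exponent less than $\nu$.

Consider the operators $\psi_v^{(a)}$ with $v$ a column and $\psi_u^{*(a)}$ with $u$ a row. Each is either multiplication by a creation operator not in $A$, or, up to sign, the derivative with respect to a generator of $A$. All of them preserve $I$. On $F/I\cong A\mathbf v$ those of the first kind vanish, and each derivative is adjoint to multiplication by the corresponding generator. Therefore, if $p$ is the cell of $x_{ij}(-r)$, then $(-1)^{|j|}e_{ji}(r)$ acts on $F/I$ as the adjoint of $X_p$.

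It follows that some $Q\in U(\gt)$, of weight opposite to that of $P$, acts on $F/I$ as the adjoint of $P$. The vector $QP\mathbf v$ has the highest weight of $U(\gt)\mathbf v$, so it is a multiple of $\mathbf v$. The multiple is $\|P\mathbf v\|^2>0$.
\end{proof}

We identify $W_Y(\Lambda)$ with the image of $S_Y$ in $A$. It depends on $\Lambda$ only through $k_0,\dots,k_{n-1}$.

\section{Difference and initial conditions}

\subsection{Chains}

For a box $(u,v)$ put
$$K(u,v)=k_v+k_{v+1}+\dots+k_{u-1}.$$
This is a function on cells, monotone with respect to $\preceq$. A \emph{chain} of length $l\geq1$ in a monomial $x(\pi)$ is a sequence of boxes $(u_1,v_1),\dots,(u_l,v_l)$ such that $u_1,\dots,u_l$ and $v_1,\dots,v_l$ are ascending and each box $p$ occurs at most $\pi(p)$ times. Different boxes of the same cell are counted separately. The \emph{hull} of the chain is the box $(u_l,v_1)$.

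A monomial of $S_Y$ satisfies the \emph{chain conditions for $Y$} if
\begin{equation}\label{chain}
l\leq K(u_l,v_1)\quad\text{for every chain whose hull lies in }Y.
\end{equation}
A chain is \emph{closed} if its periodic continuation $(u_{s+l},v_{s+l})=(u_s+n,v_s+n)$ is again a chain.

Denote by $u^+$ the row following a row $u$, and by $v^+$ the column following a column $v$. A \emph{walk of type} $(u,v)$ is a sequence of boxes which starts at the top box of column $v$, ends at the rightmost box of row $u$, and has steps $(u',v')\to(u'^+,v')$ or $(u',v')\to(u',v'^+)$. Its \emph{weight} is the sum of the values of $\pi$ on its boxes. Define the \emph{position} of a box by
$$\kappa(u,v)=v+\#\{\text{rows }u':\ v<u'<u\}.$$
Each step raises the position by $1$. Along a walk of type $(u,v)$ the positions are $v,v+1,\dots,u-1$.

Every chain lies on a walk whose type is its hull: between consecutive boxes, go down first and then to the right. If $N=0$, the boxes of a walk of type $p$, taken with multiplicities $\pi$, form a chain with hull $\preceq p$ (unless the weight is $0$). So for $N=0$ the conditions \eqref{chain} say that
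\begin{equation}\label{walk}
\text{every walk of type }p\in Y\text{ has weight at most }K(p).
\end{equation}

\subsection{Splitting an index}\label{splitting}

We describe this operation for a row. For a column one applies the reflection $u\mapsto n+1-u$, which exchanges the roles of rows and columns.

Let $a\leq m$ and $e\geq1$. Replace $a$, periodically, by $e$ consecutive even rows $a^1<\dots<a^e$. Merging the new rows maps new boxes to old ones. Insert $e-1$ zeros into the sequence $(k_h)$ so that this map preserves $K$, and let $\widehat Y$ be the preimage of $Y$. It is again a diagram.

A new monomial is \emph{multilinear} if each $a^s$ occurs in exactly one factor. Let $(a^s,v_s)$ be the box of this factor in row $a^s$. We call $s\in\{1,\dots,e-1\}$ an \emph{ascent} if the pair $v_s,v_{s+1}$ is ascending.

\begin{lm}\label{merge}
{\rm(i)} Let $D\subset\{1,\dots,e-1\}$. Merge $a^s$ with $a^{s+1}$ for all $s\in D$, keeping the resulting rows even. This is a bijection from the multilinear monomials for which all $s\in D$ are ascents onto the monomials in which each resulting row occurs as many times as the number of rows merged into it.

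{\rm(ii)} Merge all the $a^s$ into one odd row. This is a bijection from the multilinear monomials without ascents onto the monomials in which this row occurs $e$ times.

In both cases the chains of the merged monomial are exactly the images of the chains of the multilinear one. In case {\rm(ii)} the same is true of closed chains.
\end{lm}

\begin{proof}
In an even row the odd variables are those in odd columns. So the columns of the factors in such a row can be arranged in an ascending sequence, in exactly one way. This gives the bijection (i). The image of a chain is a chain, since an even row may be repeated. A chain of the merged monomial lifts, since the factors that are merged into one row form a chain themselves.

In an odd row the odd variables are those in even columns. So the columns of its factors can be arranged uniquely in a weakly decreasing sequence in which only odd columns are repeated. These are the sequences without ascents, which gives the bijection (ii). In this case no two of the boxes $(a^s,v_s)$ lie in a common chain, and hence the image of a chain is a chain. Conversely, a chain of the merged monomial has at most one box in each translate of the merged row, and any lift of these boxes to factors of the multilinear monomial gives a chain. For a closed chain we choose the lift periodically.
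\end{proof}

In particular, both bijections respect the chain conditions.

\subsection{Chain conditions for the set of all cells}

\begin{prop}\label{local}
A monomial satisfies the chain conditions for the diagram of all cells if and only if it satisfies DC and IC.
\end{prop}

\begin{proof}
The inequalities \eqref{IC} are the conditions \eqref{chain} for hulls of degree $-1$.

We claim that DC holds exactly when all closed chains have length at most $k$. Continue a closed chain of length $l$ in both directions, and choose the period whose columns $j_1,\dots,j_l$ lie in $[1,n]$. Then $u_1,\dots,u_l,u_1+n$ is ascending. So for some $r\geq1$ and $0\leq s<l$ the rows are
$$i_{s+1}+rn,\ \dots,\ i_l+rn,\quad i_1+(r+1)n,\ \dots,\ i_s+(r+1)n,$$
with $i_1,\dots,i_l$ ascending. Thus closed chains of length $k+1$ correspond to divisors \eqref{DC}. A longer closed chain contains one of length $k+1$, and the claim follows.

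Repeating a closed chain of length $l$ for $q$ periods gives a chain of length $ql$ whose hull has $K=qk+\text{const}$. Letting $q\to\infty$, we see that the chain conditions imply DC.

For the converse we may assume $N=0$. Indeed, Lemma \ref{merge}(ii) removes the odd indices that occur in the monomial one at a time, and the parity of an index that does not occur is irrelevant. We prove \eqref{walk} by induction on $r$, where $-r$ is the degree of $p=(u,v)$. For $r=1$ it follows from IC.

Let $r\geq2$, so that $u-v>n$. Number the rows consecutively, and let $\rho(\kappa)$ be the number of the row that contains the box of the walk with position $\kappa$. A box is determined by its row and its position. The first and the last box of a walk lie in the highest row available for their respective positions. Hence the function
$$\rho(\kappa+n)-\rho(\kappa)-m$$
is $\geq0$ at $\kappa=v$ and $\leq0$ at $\kappa=u-1-n$. It changes by at most $1$ at each step, so it vanishes at some $\kappa$. The boxes with positions $\kappa$ and $\kappa+n$ then differ by $(n,n)$.

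The boxes with positions $\kappa,\dots,\kappa+n-1$ lie in distinct cells and, taken with multiplicities $\pi$, form a closed chain. Their total weight is therefore at most $k$. Removing them, and translating the rest of the walk by $(-n,-n)$, leaves a walk of type $(u-n,v)$. The weight of the original walk is thus at most $k+K(u-n,v)=K(u,v)$.
\end{proof}

\section{Case $N=0$}

In this section $L(\Lambda)$ is a standard $\slt(n)$-module. We denote the Chevalley generators by $e_i,f_i$, $i\in\Z/n\Z$, and the Cartan matrix by $(a_{ij})$. Let $p_1<\dots<p_L$ be the cells of a finite diagram $Y$, and write $\pi_q=\pi(p_q)$.

\subsection{Demazure crystals}

Regard the integers as wires, initially in their natural order. At step $q$, interchange the wires $v$ and $u$ for every box $(u,v)$ of $p_q$. At that moment the two wires are adjacent, because $v$ has already crossed the rows between $v$ and $u$, and $u$ has crossed the columns between them. They occupy the places $\kappa(u,v)$ and $\kappa(u,v)+1$.

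Let $w_q(a)$ be the wire at place $a$ after step $q$, and let $i_q=\kappa(p_q)\bmod n$. Each step creates a new inversion, so $w_q=s_{i_1}\cdots s_{i_q}$ is a reduced expression in the affine Weyl group. Let $\bar s_i$ be the usual lifts of the simple reflections, and put $\bar w_q=\bar s_{i_1}\cdots\bar s_{i_q}$. The variable of $p_q$ is $\pm\bar w_qe_{i_q}\bar w_q^{-1}$. Consequently
\begin{equation}\label{twist}
\bar w_L^{-1}x(\pi)v_\Lambda=\pm\, e_{i_L}^{\pi_L}\bar s_{i_L}^{-1}\cdots e_{i_1}^{\pi_1}\bar s_{i_1}^{-1}v_\Lambda ,
\end{equation}
and $\bar w_L^{-1}W_Y(\Lambda)$ is the Demazure module generated by $\bar w_L^{-1}v_\Lambda$.

Let $B(\Lambda)$ be the crystal of $L(\Lambda)$, with highest element $b_0$. We use two results of M.~Kashiwara.
\begin{itemize}
\item[(K1)] The restricted dual of $L(\Lambda)$ has a weight basis $G(b)$, $b\in B(\Lambda)$, such that $G(b)\circ e_i^a$ is zero for $a>\varphi_i(b)$ and is a nonzero multiple of $G(\tilde f_i^ab)$ for $a=\varphi_i(b)$. The same holds with $f_i,\varepsilon_i,\tilde e_i$ in place of $e_i,\varphi_i,\tilde f_i$ (\cite[Section 5]{K1}).
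\item[(K2)] The sets $B_0=\{b_0\}$ and $B_q=\bigcup_{a\geq0}\tilde f_{i_q}^aB_{q-1}\setminus\{0\}$ satisfy $\tilde e_iB_q\subset B_q\cup\{0\}$, and $|B_L|$ is the dimension of the above Demazure module (\cite[Section 3.2]{K2}).
\end{itemize}

Given $\pi$, we try to define $b_1,\dots,b_L$ successively by
$$b_q=\tilde f_{i_q}^{\,a_q}b_{q-1},\qquad a_q=\langle\operatorname{wt}b_{q-1},\alpha_{i_q}^\vee\rangle-\pi_q .$$
We regard $b_q$ as defined only if $\varepsilon_{i_q}(b_{q-1})=0$ and $a_q\geq0$. In that case $b_q\neq0$ and $\varphi_{i_q}(b_q)=\pi_q$.

\begin{lm}\label{crystal}
The monomial $x(\pi)\in S_Y$ is essential if and only if $b_1,\dots,b_L$ are defined.
\end{lm}

\begin{proof}
Suppose they are defined, and let $i=i_q$. By (K1), $G(b_q)\circ e_i^a=0$ for $a>\pi_q$, while $G(b_q)\circ e_i^{\pi_q}$ is a nonzero multiple of $G(\tilde f_i^{\pi_q}b_q)$. The latter is an extreme vector for the $i$-th copy of $\mathfrak{sl}(2)$, so $\bar s_i^{-1}$ acts on it as a nonzero multiple of the highest power of $f_i$ that does not kill it. By (K1) again, $G(b_q)\circ e_i^{\pi_q}\bar s_i^{-1}$ is a nonzero multiple of $G(b_{q-1})$.

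Hence $G(b_L)$ is nonzero on the vector \eqref{twist}, and vanishes on the corresponding vectors for all $\pi'>\pi$. So $x(\pi)$ is essential. By (K2), the map $\pi\mapsto b_L$ is a bijection from the set of such $\pi$ onto $B_L$. We have therefore found $\dim W_Y(\Lambda)$ essential monomials, and there are no others.
\end{proof}

To compute with the $b_q$ we use Kashiwara's embedding in the form given in \cite[Section 2]{NZ}. Extend $i_1,\dots,i_L$ to an infinite sequence in which consecutive terms differ and every index occurs infinitely often. Elements of $B(\Lambda)$ are then encoded by finitely supported sequences $(y_1,y_2,\dots)$, with $b_0$ encoded by zero, and the weight is $\Lambda-\sum y_s\alpha_{i_s}$. Put
$$\sigma_s=y_s+\sum_{s'>s}a_{i_si_{s'}}y_{s'} .$$
Then $\varepsilon_i=\max\{\sigma_s:i_s=i\}$. When $\tilde f_i$ does not give zero, it adds $1$ to $y_s$ for the least $s$ at which this maximum is attained.

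\subsection{A matrix factorization}

Let $\mx_i(P)$, $\my_i(T)$, $\mz_i(C)$, $\ms_i$ be the $\Z\times\Z$ matrices which have, respectively, the blocks
$$\begin{pmatrix}1&P\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\T&1\end{pmatrix},\quad\begin{pmatrix}C&1\\0&C^{-1}\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
at the places $a,a+1$ for all $a\equiv i\pmod n$, and agree with the identity elsewhere. Direct multiplication gives
\begin{align*}
\mz_j(C)\,\my_i(1/R)&=\my_i\bigl(1/(C^{a_{ij}}R)\bigr)\,\mz_j(C)\qquad(j\neq i),\\
\mz_i(C)\,\my_i(1/R)&=\my_i\bigl(1/(C^2R+C)\bigr)\,\mz_i(C+1/R),\\
\my_i(1/R)&=\mx_i(R)\,\ms_i\,\mz_i(1/R).
\end{align*}
By induction on $q$ these identities yield a factorization
\begin{equation}\label{fact}
\my_{i_1}(T_1)\cdots\my_{i_q}(T_q)=\mx_{i_1}(P_1)\ms_{i_1}\cdots\mx_{i_q}(P_q)\ms_{i_q}\cdot\mz_{i_q}(C_q)\cdots\mz_{i_1}(C_1),
\end{equation}
in which the $C_s$ depend on $q$ and the $P_s$ do not.

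To pass from $q-1$ to $q$, put $i=i_q$ and move $\my_i(T_q)$ to the left through the factors $\mz$. The result is expressed through
$$U_0=T_q^{-1}\prod_{s<q}C_s^{a_{ii_s}},\qquad U_s=C_s\prod_{s<s'<q}C_{s'}^{a_{ii_{s'}}}\quad(1\leq s<q,\ i_s=i).$$
Let $U_{\leq s}$ and $U_{<s}$ be the partial sums of these quantities, starting with $U_0$. Then
\begin{equation}\label{update}
P_q=U_{<q},\qquad C_q^{\rm new}=1/P_q,\qquad C_s^{\rm new}=C_s\,U_{\leq s}/U_{<s}\quad(s<q,\ i_s=i),
\end{equation}
and the other $C_s$ do not change.

Now substitute $T_q=\zeta^{\,k_{i_q}-\pi_q}$, with $\zeta$ an indeterminate. Formulas \eqref{update} involve no subtraction, so the degree in $\zeta$ of each sum is the maximum of the degrees of its terms.

\begin{lm}\label{trop}
The elements $b_1,\dots,b_q$ are defined if and only if $P_1,\dots,P_q$ have degrees $\leq0$. In that case $b_q$ is encoded by $(\deg C_1,\dots,\deg C_q,0,\dots)$, with $C_s$ as in \eqref{fact}.
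\end{lm}

\begin{proof}
Assume this for $q-1$, with $b_{q-1}$ defined, and let $i=i_q$. The numbers $\sigma_s$ of $b_{q-1}$ with $i_s=i$ equal $\deg U_s$ for $s<q$, and vanish for $s\geq q$. Also $\deg U_0=-a_q$. Hence $\deg P_q\leq0$ if and only if $\varepsilon_i(b_{q-1})=0$ and $a_q\geq0$. Suppose that this holds.

Below, $s$ and $s'$ run over the indices $\leq q$ with $i_s=i_{s'}=i$. For an integer $0\leq a\leq a_q$ put
$$\mu_s=\max(\{-a\}\cup\{\sigma_{s'}:s'\leq s\}),\qquad \mu_s^-=\max(\{-a\}\cup\{\sigma_{s'}:s'<s\}).$$
Note that $\mu_q=0$. We claim that $\tilde f_i^{\,a}$ adds $\mu_s-\mu_s^-$ to $y_s$. For $a=a_q$ this is the change of degrees in \eqref{update}, so the claim proves the lemma.

The claim is clear for $a=0$. If it holds for $a$, the numbers $\sigma_s$ of $\tilde f_i^{\,a}b_{q-1}$ are
$$\sigma_s+(\mu_s-\mu_s^-)+2(\mu_q-\mu_s)=\sigma_s-\mu_s-\mu_s^-\leq a .$$
Let $s_0$ be the least $s$ with $\sigma_s\geq-a$. Equality holds at $s_0$ and not before, so the next application of $\tilde f_i$ raises $y_{s_0}$. On the other hand, replacing $a$ by $a+1$ raises $\mu_s-\mu_s^-$ by $1$ for $s=s_0$ and leaves it unchanged for all other $s$.
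\end{proof}

\subsection{Walks}

Write $T(p)=T_s$ for every box $p$ of the cell $p_s$.

\begin{lm}\label{sum}
$P_q$ is the sum, over all walks whose type is a fixed box of $p_q$, of the products of $T(p)^{-1}$ over the boxes $p$ of the walk.
\end{lm}

\begin{proof}
Let $(u,v)$ be the fixed box, $\kappa=\kappa(u,v)$, and $Y'=\{p_1,\dots,p_q\}$. Denote matrix units by $E_{ab}$ and standard basis vectors by $\mathbf e_a$. Moving all factors $\ms$ to the right gives
$$\mx_{i_1}(P_1)\ms_{i_1}\cdots\mx_{i_q}(P_q)\ms_{i_q}=\mathsf n\,\ms_{i_1}\cdots\ms_{i_q},\qquad \mathsf n=1+\sum_{s\leq q}\ \sum_{(u',v')\in p_s}\pm P_sE_{v'u'} .$$
Define finitely supported vectors by $f^{(0)}=\mathsf n\,\mathbf e_u$ and $f^{(s-1)}=\my_{i_s}(T_s)f^{(s)}$. Regard $f^{(s)}_a$ as the value of the wire $w_s(a)$ after step $s$.

Initially, the row wire $u$ has value $1$, all other row wires have value $0$, and the wire $v$ has value $\pm P_q$. Since $w_q(\kappa)=u$ and the matrices $\mz$ are upper triangular, \eqref{fact} shows that $f^{(q)}_a=0$ for $a>\kappa$. So all column wires $v'\geq v$ have final value $0$.

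Consider the crossing at a box $(u',v')$ of $Y'$. By the form of $\my_i(T)$, the value of $v'$ before the crossing equals the value of $u'$ after it. Call this common value $\Phi(u',v')$. Moreover, $T(u',v')\Phi(u',v')$ is the value of $u'$ before the crossing minus the value of $v'$ after it. For $v'\geq v$ this reads
$$T(u',v')\,\Phi(u',v')=\Phi(u',v'^+)-\Phi(u'^+,v').$$
Here the first term on the right means $\delta_{u'u}$ if $(u',v'^+)$ is not a box, and the second means $0$ if $(u'^+,v')\notin Y'$.

Only finitely many values of $\Phi$ are nonzero. If one of them had $u'>u$ and $v'\geq v$, the rightmost such value in the lowest such row would contradict the recursion. So we may solve the recursion inside the set of boxes $\preceq(u,v)$. At the top box of column $v$ we obtain the sum over walks, up to a common sign, since all walks have the same number of downward steps. This value of $\Phi$ is the initial value $\pm P_q$ of the wire $v$. Finally, $P_q$ is positive for positive $T_s$, by \eqref{update}.
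\end{proof}

The positions along a walk of type $(u,v)$ are $v,\dots,u-1$, so the numbers $k_{i_s}$ along it add up to $K(u,v)$. By Lemma \ref{sum}, $\deg P_q$ is the maximal weight of a walk of type $p_q$, minus $K(p_q)$. Lemmas \ref{crystal} and \ref{trop}, together with \eqref{walk}, now give the following.

\begin{prop}\label{even}
If $N=0$, a monomial of $S_Y$ is essential if and only if it satisfies the chain conditions for $Y$.
\end{prop}

\section{Basis of $W(\Lambda)$}

\begin{tm}\label{finite}
Let $\Lambda$ be a standard weight of $\glt(M|N)$ and let $Y$ be a finite diagram, with any linear order extending $\preceq$. A monomial of $S_Y$ is essential if and only if it satisfies the chain conditions for $Y$. These monomials, applied to $v_\Lambda$, form a basis of $W_Y(\Lambda)$.
\end{tm}

\begin{proof}
We use induction on $N$, for all $M$ at once. The case $N=0$ is Proposition \ref{even}. Let $a$ be an odd index; by symmetry we take it to be a row. Fix a content $\alpha$ in which $a$ occurs $e$ times, and let $W^\alpha$ be the corresponding component of $W_Y(\Lambda)$. If $e=0$, we may declare $a$ even without changing $W^\alpha$ or the conditions. So let $e\geq1$, and split $a$ as in Section \ref{splitting}. In what follows, the multiplicities of all other indices are those of $\alpha$.

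\emph{Step 1: a dimension formula.} Let $H$ be the multilinear component of the truncation defined by $\widehat Y$. The group $\Sym_e$ acts on it by permuting the new rows. For $D\subset\{1,\dots,e-1\}$, let $W^D$ be the component spanned by the merged monomials of Lemma \ref{merge}(i). Let $\Sym_D$ be the subgroup generated by the transpositions $(s,s+1)$, $s\in D$. We claim that there are isomorphisms with spaces of coinvariants
\begin{equation}\label{schur}
W^D\cong H_{\Sym_D},\qquad W^\alpha\cong(H\otimes\operatorname{sgn})_{\Sym_e},
\end{equation}
under which a multilinear monomial goes, up to sign, to the product obtained by merging rows.

Indeed, replace $a$ by any block of rows, inserting zeros into $(k_h)$, and let $V$ be the superspace with these rows as a basis. The variables in these rows span $V\otimes Z$, and the generators of $A$ in these rows span $V\otimes Z'$, where the superspaces $Z,Z'$ do not depend on $V$. The $e$-th supersymmetric power of $V\otimes Z$ is $(V^{\otimes e}\otimes Z^{\otimes e})_{\Sym_e}$, and similarly for $Z'$. The map \eqref{X} acts as the identity on the factor $V$. Hence the part of degree $e$ in $V$ of the homomorphism to $A$ is obtained from its multilinear part by applying the functor $(V^{\otimes e}\otimes-)_{\Sym_e}$.

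This functor is exact, so it commutes with taking images. By Proposition \ref{fock} the images are the truncations. Taking for $V$ an even space and passing to a weight space gives the first isomorphism in \eqref{schur}. Taking an odd line gives the second.

The classical identity $\operatorname{sgn}=\sum_D(-1)^{|D|}\operatorname{Ind}_{\Sym_D}^{\Sym_e}1$ now yields
\begin{equation}\label{alt}
\dim W^\alpha=\sum_D(-1)^{|D|}\dim W^D .
\end{equation}

\emph{Step 2: counting monomials.} By the induction hypothesis and Lemma \ref{merge}(i), $\dim W^D$ is the number of multilinear monomials which satisfy the chain conditions for $\widehat Y$ and whose set of ascents contains $D$. By inclusion and exclusion, \eqref{alt} counts those without ascents. By Lemma \ref{merge}(ii), $\dim W^\alpha$ is therefore the number of monomials of content $\alpha$ satisfying the chain conditions for $Y$. It is also the number of essential monomials of content $\alpha$. So it remains to show that every essential monomial satisfies the chain conditions.

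\emph{Step 3: comparison of orders.} Order the cells of $\widehat Y$ first by their images in $Y$, and cells with the same image by increasing row. This order extends $\preceq$. Let $x(\pi)$ have content $\alpha$, and let $x(\hat\pi)$ be its multilinear lift without ascents. We claim that
\begin{equation}\label{greedy}
\text{if a multilinear }\tau\text{ merges to a function }\pi'\leq\pi,\text{ then }\tau\leq\hat\pi .
\end{equation}

Let $p\in Y$ be the last cell over which $\tau$ and $\hat\pi$ differ. Then $\pi'$ and $\pi$ agree after $p$, so $\pi'(p)\leq\pi(p)$. If $p$ is not in row $a$, there is only one cell over $p$, and $\tau<\hat\pi$. Let $p$ be in row $a$. Over the cells after $p$, the monomials $\tau$ and $\hat\pi$ use the same new rows. Over $p$, the monomial $\hat\pi$ uses the $\pi(p)$ greatest of the remaining new rows, because $v_1\geq\dots\geq v_e$. The monomial $\tau$ uses a different set of at most $\pi(p)$ of them. Again $\tau<\hat\pi$, which proves \eqref{greedy}.

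Suppose now that $x(\pi)$ violates the chain conditions. Then so does $x(\hat\pi)$. By the induction hypothesis, its image in $H$ is a linear combination of images of monomials $x(\tau)$ with $\tau>\hat\pi$. Apply the map $H\to W^\alpha$ given by \eqref{schur}. By \eqref{greedy}, this expresses $x(\pi)v_\Lambda$ through greater monomials. So $x(\pi)$ is not essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Order the variables $x_{ij}(-r)$ by increasing $r$, then by increasing $i$, then by decreasing $j$. This order extends $\preceq$. Fix a total degree $-R_0$. All monomials of this degree lie in $S_{Y_R}$ for every $R\geq R_0$. The essential ones among them do not depend on $R$, and they give a basis of this graded component of $W(\Lambda)$. By Theorem \ref{finite}, they are exactly the monomials which satisfy the chain conditions for every $Y_R$ with $R\geq R_0$. By Proposition \ref{local}, these are the monomials satisfying DC and IC.
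\end{proof}

\section{Other highest weights}\label{other}

In the next statement we use the usual normalization for $\slt(n)$, so that $\Lambda_h$ are its fundamental weights.

\begin{kor}\label{levels}
Let $\Lambda=\sum_{h=0}^{n-1}k_h\Lambda_h$ be a weight of $\slt(n)$, of level $k$. The following monomials give a basis of $W(\Lambda)\subset L(\Lambda)$.
\begin{itemize}
\item[(i)] If all $k_h\in\Z_+$: those satisfying DC and IC with weakly increasing sequences.
\item[(ii)] If all $k_h\in-\Z_+$: those satisfying DC and IC with strictly increasing sequences, and with $|k_h|$, $|k|$ in place of $k_h$, $k$.
\item[(iii)] If $k_0+\dots+k_{i-1}+k_j+\dots+k_{n-1}\notin\Z$ for all $1\leq i\leq m<j\leq n$: all monomials.
\end{itemize}
In particular, this describes $W(k\Lambda_0)$ for every $k\in\C$.
\end{kor}

\begin{proof}
For $\Lambda=0$ there is nothing to prove. Otherwise (i) and (ii) are the cases $N=0$ and $M=0$ of Theorem \ref{main}.

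In case (iii), suppose that the annihilator of $v_\Lambda$ in $S$ is nonzero, and take in it a nonzero homogeneous $P$ of the greatest total degree. Regard $S$ as the ring of polynomial functions of the matrix $X(z)=\sum_r(x_{ij}(-r))z^{r-1}$. The positive modes of $\g_0$ preserve the annihilator and raise the degree, so they kill $P$. They act as the vector fields $X\mapsto z^s(\xi X+X\eta)$, where $s\geq1$ and $\xi,\eta$ are square matrices. At a point where $X(0)$ has maximal rank, $X(z)$ has a one-sided inverse, so these vector fields span all directions with $X(0)$ fixed, modulo any power of $z$. Hence $P$ involves only variables of degree $-1$.

These variables span the nilradical of a parabolic subalgebra in the copy of $\mathfrak{sl}(n)$ with simple roots $\alpha_h$, $h\neq m$. The hypothesis says that no root of this nilradical is integral for $\Lambda$. By the linkage principle, the irreducible $\mathfrak{sl}(n)$-module of highest weight $\Lambda$ is then parabolically induced, and so it is free over the variables of degree $-1$. This contradicts $Pv_\Lambda=0$.
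\end{proof}

We now show that some restriction on $\Lambda$ is needed in Theorem \ref{main}, even for integrable modules. Let $n$ be the only odd index and let $m=n-1$. Then $S$ is an exterior algebra, and DC is vacuous. For an integer $\nu\geq m$ consider the highest weight vector $\mathbf v=\psi_n^\nu|n-1\rangle$. Its weight is $\Lambda=\Lambda_{n-1}+\nu\epsilon_n$, and it generates a level $1$ module which is integrable over $\slt(m)$.

Let $u_1<u_2<\cdots$ be the rows greater than $n$, and let $x_q$ be the variable of the box $(u_q,n)$. Then
$$x_q\cdots x_1\mathbf v=\nu(\nu-1)\cdots(\nu-q+1)\,\psi_{u_q}\cdots\psi_{u_1}\psi_n^{\nu-q}\,|n-1\rangle .$$
For $q\leq\nu$, the root vector opposite to $x_q$ maps this vector to a nonzero multiple of the preceding one, so the vector survives in $L(\Lambda)$. For $q=\nu+1$ it is zero. Thus $W(\Lambda)$ is not free over $S$. But $x_m\cdots x_1v_\Lambda\neq0$, so there is no relation among the variables of degree $-1$.

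\section{Presentation of $W(\Lambda)$ and jet schemes}

Let $\Lambda$ again be a standard weight. Introduce supercommuting parameters $\theta_1,\dots,\theta_n$, with $\theta_a$ of parity $|a|$. For $1\leq i\leq m<j\leq n$ put
$$\Theta(z)=\sum_{i',j',r}\theta_{i'}\,x_{i'j'}(-r)\,\theta_{j'}\,z^r,\qquad \Theta_{ij}=\sum_{i'\leq i,\ j'\geq j}\theta_{i'}\,x_{i'j'}(-1)\,\theta_{j'} .$$
Let $J\subset S$ be the ideal generated by the coefficients, with respect to $z$ and the $\theta_a$, of $\Theta(z)^{k+1}$ and of all $\Theta_{ij}^{K(i+n,j)+1}$.

\begin{tm}\label{pres}
We have $W(\Lambda)\cong S/J$.
\end{tm}

\begin{proof}
By \eqref{X}, each of the $k$ copies of the free fields contributes to the image of $\Theta(z)$ a product of two odd elements, whose square is zero. The same is true for $\Theta_{ij}$, to which only the $K(i+n,j)$ copies with $h_a<i$ or $h_a\geq j$ contribute. So $J$ annihilates $v_\Lambda$, by Proposition \ref{fock}.

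In a nonzero generator of $J$, all monomials of the relevant content and total degree occur with nonzero coefficients, and no odd index is repeated. Suppose that two factors of such a monomial have boxes $(u,v)$ and $(u',v')$ with $u<u'$ and $v>v'$. Replacing them by $(u,v')$ and $(u',v)$ gives a smaller monomial of the same content and degree. So the leading term has no such pair, and its boxes form a closed chain.

By the description of closed chains in the proof of Proposition \ref{local}, such a monomial is determined by its content and degree. Hence every product \eqref{DC} is the leading term of a generator. Likewise, every product violating \eqref{IC} is divisible by the leading term of a generator. It follows that the monomials satisfying DC and IC span $S/J$, and Theorem \ref{main} completes the proof.
\end{proof}

Now let $M=0$, $\Lambda=k\Lambda_0$ and $k<\min(m,n-m)$. Let $\mathcal Z$ be the variety of $m\times(n-m)$ matrices of rank at most $k$. The generators of $J$ are, up to scalars, the coefficients of the minors of order $k+1$ of $X(z)$, which define the arc scheme of $\mathcal Z$. On homogeneous polynomials, our leading terms are the initial terms for the reverse lexicographic order in which later cells give smaller variables. So these coefficients form a Gr\"obner basis. Since $S/J$ embeds in the polynomial ring $A$, we also recover the reducedness of the arc scheme proved in \cite{LS}.

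Let $\mathcal Z_R$ be the \emph{principal component} of the scheme of jets of $\mathcal Z$ modulo $z^R$. This is the closure, with its reduced structure, of the set of jets centered at matrices of rank $k$.

\begin{kor}\label{jets}
For every $R\geq1$, the standard monomials of the ideal of $\mathcal Z_R$ in the reverse lexicographic order are the monomials of $S_{Y_R}$ with the following property: every strictly increasing chain with hull of degree $-r\geq-R$ has length at most $rk$. In particular, the initial ideal is squarefree. The Hilbert series of $\C[\mathcal Z_R]$, graded by content, is the $R$-th power of the Hilbert series of $\C[\mathcal Z]$.
\end{kor}

\begin{proof}
By \eqref{X}, $W_{Y_R}(k\Lambda_0)$ is generated by the coefficients, modulo $z^R$, of the product of a generic $m\times k$ matrix and a generic $k\times(n-m)$ matrix over $\C[[z]]$. The jets centered at matrices of rank $k$ form a dense subset of the set of such products. Hence $W_{Y_R}(k\Lambda_0)=\C[\mathcal Z_R]$. Since $K=rk$ on cells of degree $-r$, the first statement is Theorem \ref{finite}. A strictly increasing chain repeats no box, so the conditions depend only on the support of a monomial.

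For the last statement we prove, for arbitrary parities, ranks and $k\geq 1$, that $W_{Y_R}(k\Lambda_0)$ and $W_{Y_1}(k\Lambda_0)^{\otimes R}$ have the same dimension in each content.

Let $N=0$, and let $\omega$ be the coweight that defines the gradation. The automorphism of $\slt(n)$ given by translation by $R\omega$ sends $x_{ij}(-r)$ to $x_{ij}(R-r)$. It identifies $W_{Y_R}(k\Lambda_0)$ with the $\mathfrak{sl}(n)$-stable Demazure module $V_{-R\omega}(k\Lambda_0)$. By \cite[Theorem 1]{FL}, this is isomorphic to $V_{-\omega}(k\Lambda_0)^{\otimes R}$ as an $\mathfrak{sl}(n)$-module, which proves the equality for $N=0$.

Step 1 of the proof of Theorem \ref{finite} applies equally to the homomorphism $S_{Y_1}^{\otimes R}\to A^{\otimes R}$. So both spaces satisfy \eqref{alt}, and the equality follows by induction on $N$.
\end{proof}

\end{document}
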